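\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\qmax}{\mathbb{Q}_{\max}}
\newcommand{\zmax}{\mathbb{Z}_{\max}}
\newcommand{\nmin}{\mathbb{N}_{\min}}
\newcommand{\sfS}{\mathsf{S}}

\title{A pumping argument shows that max-plus\\
realization sets are semi-polyhedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blondel, Gaubert and Portier proved that the realizations of a fixed
dimension of a max-plus linear sequence form a computable finite union of
polyhedra. We give a short self-contained proof, which covers the same
semirings and also their more general theorem on rational series with
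indeterminate coefficients. Normal forms of rational expressions are replaced
by one pigeonhole lemma on paths. It shows that a triple realizes the
sequence exactly when it gives the right initial terms and none of its useful
circuits is too heavy. As a by-product, the existence of a realization of a
given dimension can be decided in polynomial space.
\end{abstract}

\section{Introduction and Statement of Results}

Let $K$ be a semiring, with operations $\oplus,\otimes$ and neutral elements
$\zero,\unit$. A row $c\in K^{1\times N}$, a matrix $A\in K^{N\times N}$ and
a column $b\in K^{N\times1}$ form a \emph{realization of dimension} $N\geq1$
of a sequence $S$ when $S_k=cA^kb$ for all $k\geq0$. The sequences obtained
in this way are called \emph{recognizable}. The main examples of semirings
below are $\qmax=(\mathbb{Q}\cup\{-\infty\},\max,+)$, its subsemiring
$\zmax$, and $\nmin=(\mathbb{N}\cup\{+\infty\},\min,+)$.

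Throughout the paper, $K$ is commutative, \emph{idempotent} and
\emph{linearly ordered}. The last two conditions say that $u\oplus v$ is the
maximum of $u$ and $v$ for a linear order. It follows that $\zero$ is the
least element and that multiplication preserves the order. We also assume
that $K$ is \emph{archimedean}:
\begin{equation}\label{arch}
\big(v\mu^t\leq u\lambda^t\ \text{ for all } t\geq0\big)
\implies \big(v=\zero\ \text{ or }\ \mu\leq\lambda\big).
\end{equation}
A \emph{half-space} of $K^n$ is the solution set of a non-strict inequality
between two monomials $ux_1^{\alpha_1}\cdots x_n^{\alpha_n}$, where $u\in K$
and $\alpha_i\in\mathbb{N}$. Finite intersections of half-spaces are
\emph{polyhedra}, and finite unions of polyhedra are \emph{semi-polyhedral}
sets. The latter are closed under finite unions and intersections.

Our purpose is to give a simpler proof of the following result of Blondel,
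Gaubert and Portier~\cite{BGP}.

\begin{theorem}\label{th-1}
The realizations of dimension $N$ of a recognizable sequence $S$ form a
semi-polyhedral subset of $K^{2N+N^2}$. This set can be effectively
constructed from any realization of $S$.
\end{theorem}

Here ``effectively'' refers to an algorithm that adds, multiplies and
compares elements of $K$. In~\cite{BGP}, $K$ is also required to be
cancellative. We never use this hypothesis, which in any case follows
from~\eqref{arch}, since $v\mu=v\lambda$ implies $v\mu^t=v\lambda^t$ for
all~$t$.

Over our three examples, once we choose which coordinates equal $\zero$, a
polyhedron becomes an ordinary system of linear inequalities in rational or
integer unknowns. So we recover the following consequence, also
from~\cite{BGP}.

\begin{corollary}\label{cor-1}
Over $\qmax$, $\zmax$ and $\nmin$, one can decide whether a given
recognizable sequence has a realization of a given dimension.
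\end{corollary}

Theorem~\ref{th-1} is a special case of a second result of~\cite{BGP}.
Identify a sequence $S$ with the series $\bigoplus_kS_kX^k$. A series is
\emph{rational} if it can be built from polynomials by sums, products and
stars $U^*=\bigoplus_{t\geq0}U^t$, the star being applied only when
$U_0=\zero$. The Kleene--Sch\"utzenberger theorem~\cite{BR} says that, over
any semiring, rational and recognizable series coincide, with effective
conversions. Let $\Sigma$ be a set of $n$ commuting indeterminates. For
$\sfS\in K[\Sigma][[X]]$ and $S\in K[[X]]$, let $\{\sfS=S\}$ be the set of
points $d\in K^n$ at which $\sfS$ evaluates to~$S$. We use the same notation
for inequalities.

\begin{theorem}\label{th-2}
If $\sfS\in K[\Sigma][[X]]$ and $S\in K[[X]]$ are rational, then
$\{\sfS=S\}$ is semi-polyhedral and can be effectively constructed.
\end{theorem}

Each single equation $cA^kb=S_k$ defines a semi-polyhedral set. The
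difficulty, as explained in~\cite{BGP}, is that finitely many of these
equations need not imply the others. For instance, $\max(0,k-\alpha)$ has a
realization of dimension~$2$ over $\qmax$, and it agrees with the constant
sequence $0$ up to the arbitrarily large time~$\alpha$. The cause is a
circuit that is too heavy. We show that such circuits are the only obstacle
(Proposition~\ref{prop}). The reason is that, for a suitable integer $p$,
every long path contains circuits of total length exactly~$p$. Deleting them
bounds the sequence from above, and repeating the heaviest one bounds it from
below.

The proof in~\cite{BGP} uses commutative rational identities to put both
series in star height one form. It then aligns their periods and transients,
undersamples them, treats the degenerate cases separately, and determines
when a sum of geometric series is geometric. We need none of these steps, and
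we use no result of~\cite{BGP}. Sections~\ref{sec-paths} and~\ref{sec-proof}
contain the whole proof. The Kleene--Sch\"utzenberger theorem serves only to
translate the hypothesis of Theorem~\ref{th-2}. Section~\ref{sec-ex} gives
two examples. In Section~\ref{sec-complexity}, we deduce that the problem of
Corollary~\ref{cor-1} lies in the class $\Sigma_2^{\mathrm P}$, whereas the
time bound in~\cite{BGP} is triply exponential.

We end this introduction with the origins of the ingredients. Deleting and
inserting circuits is a standard technique for unary automata, see
Chrobak~\cite{Chr}, and for max-plus matrix powers, see
Nachtigall~\cite{Nac}, Hartmann and Arguelles~\cite{HA}, and Merlet, Nowak
and Sergeev~\cite{MNS}. Recently, Almagor et al.~\cite{AJM} obtained a small
normal form for unary tropical automata by cutting a path into blocks and
trading its circuits for the best one. Our Lemma~\ref{lem-delete} is a crude,
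one-step version of these arguments. Lemma~\ref{lem-tail} is the known
cyclicity theorem for max-plus series, due to Moller~\cite{Mol},
Bonnier-Rigny and Krob~\cite{BK}, and Gaubert~\cite{Gau}, after the matrix
version of Cohen, Dubois, Quadrat and Viot~\cite{CDQV}. We reprove it in a
few lines. Testing an upper bound on a max-plus series by inspecting circuits
appears in Lombardy and Mairesse~\cite[Prop.~3.1]{LM}, who extend work of
Krob~\cite{Kro}. The chain of inequalities that ends the proof of
Proposition~\ref{prop} is a local form of the convexity exploited
in~\cite{BGP}. Finally, the fact that one polynomial equation defines a
semi-polyhedral set is credited in~\cite{BGP} to De~Schutter~\cite{DeS}. Our
contribution is the criterion of Proposition~\ref{prop}, and the derivation
of both this criterion and cyclicity from the same lemma.

\section{Max-plus Paths}\label{sec-paths}

Fix an integer $R$ that bounds the dimensions of all the realizations under
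consideration, and put
\[
p=R!,\qquad h=2R^2p .
\]
Let $(c,A,b)$ have dimension $N\leq R$, and write
\[
T_k=cA^kb,\qquad \lambda_i=(A^p)_{ii}.
\]
A \emph{path} of length $k$ is any sequence $\pi=(i_0,\dots,i_k)$ of
\emph{nodes} in $\{1,\dots,N\}$. Its \emph{weight}, which may be $\zero$, is
\[
w(\pi)=c_{i_0}A_{i_0i_1}\cdots A_{i_{k-1}i_k}b_{i_k}.
\]
A \emph{circuit at $i$} is such a sequence with $k\geq1$ and $i_0=i_k=i$,
weighted by the product of the entries of $A$ alone. Thus $T_k$ is the
largest weight of a path of length $k$, and $\lambda_i$ is the largest weight
of a circuit of length $p$ at~$i$. If a path $\pi$ of length $k$ visits $i$,
then inserting $t$ copies of this heaviest circuit gives
\begin{equation}\label{insert}
w(\pi)\lambda_i^t\leq T_{k+tp}\qquad\text{for all }t\geq0 .
\end{equation}
The next lemma goes in the opposite direction.

\begin{lemma}\label{lem-delete}
Let $\pi$ be a path of length $k\geq h$ that visits a node $j$. There are a
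path $\pi'$ of length $k-p$ that visits $j$, and a node $i$ of $\pi$, such
that $w(\pi)\leq\lambda_i\,w(\pi')$.
\end{lemma}

\begin{proof}
Cut $\pi$ at a visit to $j$. One of the two parts contains $Rp$ consecutive
blocks of length~$R$. Each block repeats a node, so we can choose in it a
circuit of length at most~$R$. At least $p$ of the chosen circuits have the
same length $\ell$, and $\ell$ divides~$p$. Delete $p/\ell$ circuits of this
length. The endpoints of both parts are unchanged, so we get a path $\pi'$ of
length $k-p$ that visits~$j$. If the heaviest deleted circuit is at $i$ and
has weight $\gamma$, then
$w(\pi)\leq\gamma^{p/\ell}w(\pi')\leq\lambda_i\,w(\pi')$.
\end{proof}

For each $k\geq h$, apply the lemma to a heaviest path of length $k$, and
call $\theta_k$ the resulting~$\lambda_i$. Together with~\eqref{insert}, this
gives
\begin{equation}\label{theta}
T_k\leq\theta_kT_{k-p}
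\qquad\text{and}\qquad
\theta_k^t\,T_k\leq T_{k+tp}\quad\text{for all }t\geq0 .
\end{equation}

A \emph{tail} of a sequence $S$ is a pair $(m,q)$, where $m\geq h$ is an
integer and $q$ is a $p$-periodic sequence of elements of $K$, such that
\begin{equation}\label{tail}
S_k=q_kS_{k-p}\qquad\text{for all }k\geq m .
\end{equation}

\begin{lemma}\label{lem-tail}
The sequence $T$ has a tail $(m,q)$ in which every $q_k$ belongs to
$\{\lambda_1,\dots,\lambda_N\}$.
\end{lemma}

\begin{proof}
The $\theta_k$ take finitely many values. In each residue class modulo $p$,
choose $r\geq h$ with $\theta_r$ maximal, and let $q$ equal $\theta_r$ on
this class. By~\eqref{theta}, for all $t\geq1$,
\[
\theta_r^t\,T_r\;\leq\;T_{r+tp}\;\leq\;
\theta_{r+tp}\cdots\theta_{r+p}\,T_r\;\leq\;\theta_r^t\,T_r .
\]
Hence $T_{r+tp}=\theta_r^t\,T_r$, and any $m$ larger than the $p$ chosen
indices will do.
\end{proof}

\section{Proof of Theorems~\ref{th-1} and~\ref{th-2}}\label{sec-proof}

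We first characterize the realizations of a sequence by finitely many
conditions.

\begin{proposition}\label{prop}
Let $S$ be any sequence with a tail $(m,q)$. A triple $(c,A,b)$ of dimension
at most $R$ is a realization of $S$ if, and only if,
\begin{enumerate}
\item[\rm(i)] $cA^kb=S_k$ for all $k<m+p$, and
\item[\rm(ii)] whenever a path $\pi$ of length $k$, with $m\leq k<m+p$,
visits a node $i$, we have $w(\pi)=\zero$ or $(A^p)_{ii}\leq q_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec-paths}. Suppose that $T=S$. Then (i)
is clear. For $\pi$ and $i$ as in~(ii), \eqref{insert} and~\eqref{tail} give
$w(\pi)\lambda_i^t\leq S_{k+tp}=S_kq_k^t$ for all $t\geq0$, so (ii) follows
from~\eqref{arch}.

Conversely, assume (i) and (ii). By Lemma~\ref{lem-delete}, a node that lies
on a path of nonzero weight and length $k\geq m+p$ also lies on a path of
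nonzero weight and length $k-p$. As $q$ is $p$-periodic, (ii) therefore holds
for all lengths $k\geq m$. In particular, $T_k=\zero$ or $\theta_k\leq q_k$.
In both cases, by~\eqref{theta},
\begin{equation}\label{upper}
T_k\leq q_kT_{k-p}\qquad\text{for all }k\geq m .
\end{equation}
Now let $k\geq m$, and suppose that $T$ and $S$ agree at all indices less
than $k+p$. For $k=m$, this is~(i). Then $T_k=q_kT_{k-p}$ by~\eqref{tail}, so
\eqref{upper} and~\eqref{theta} give
\[
T_{k+p}\;\leq\;q_kT_k\;\leq\;q_k\theta_kT_{k-p}
\;=\;\theta_kT_k\;\leq\;T_{k+p}.
\]
Thus $T_{k+p}=q_kT_k=q_kS_k=S_{k+p}$, and $T=S$ by induction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-1} and~\ref{th-2}]
Let $(\mathsf c,\mathsf A,\mathsf b)$ be a realization of $\sfS$ over
$K[\Sigma]$. For Theorem~\ref{th-1}, take the triple of dimension $N$ whose
$2N+N^2$ entries are distinct indeterminates, and let $\sfS$ be the sequence
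it realizes. Let $R$ bound the dimension of this triple and that of a given
realization of~$S$. By Lemma~\ref{lem-tail}, $S$ has a tail $(m,q)$. Applying
Proposition~\ref{prop} to the value of $(\mathsf c,\mathsf A,\mathsf b)$ at
each point of $K^n$, we get
\begin{equation}\label{formula}
\{\sfS=S\}=
\bigcap_{k<m+p}\{\mathsf c\mathsf A^k\mathsf b=S_k\}
\ \cap\
\bigcap_{k,\pi,i}\Big(\{\mathsf w(\pi)\leq\zero\}\cup
\{(\mathsf A^p)_{ii}\leq q_k\}\Big).
\end{equation}
Here $(k,\pi,i)$ runs over the finitely many triples of condition~(ii), and
$\mathsf w(\pi)\in K[\Sigma]$ is the weight of $\pi$ in
$(\mathsf c,\mathsf A,\mathsf b)$. Every polynomial $\mathsf f\in K[\Sigma]$
is a nonempty finite sum of monomials $\mathsf f_s$, possibly with
coefficient~$\zero$. Since the sum is a maximum, we have for all $a\in K$
\[
\{\mathsf f\leq a\}=\bigcap_s\{\mathsf f_s\leq a\},\qquad
\{\mathsf f=a\}=\{\mathsf f\leq a\}\cap\bigcup_s\{\mathsf f_s\geq a\}.
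\]
Hence the set~\eqref{formula} is semi-polyhedral.

To write down~\eqref{formula}, it only remains to find a tail of~$S$. For
$m=h,h+1,\dots$, try the finitely many $p$-periodic sequences $q$ with values
among the $\lambda_i$ of the given realization of~$S$. Let $S'$ be the
sequence that agrees with $S$ before index $m$ and continues
by~\eqref{tail}. The pair $(m,q)$ is a tail of $S$ exactly when $S=S'$.
Proposition~\ref{prop}, applied to $S'$ and to the given realization of $S$,
decides this by finitely many comparisons. The search stops by
Lemma~\ref{lem-tail}.
\end{proof}

\section{Examples}\label{sec-ex}

In both examples, $K=\qmax$, we use ordinary arithmetic notation, and $S$ is
the constant sequence~$0$. It has the tail $m=h$, $q_k=0$.

\subsection{The circuit condition}
Take $c=(0,0)$, $A=\operatorname{diag}(v_1,v_2)$ and $b=(u_1,u_2)^\top$, so
that $T_k=\max(u_1+kv_1,u_2+kv_2)$. Paths of finite weight stay at one node.
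So (ii) says that, for each $i$, either $u_i=-\infty$ or $v_i\leq0$. The
equations $T_0=T_1=0$ then force $u_1,u_2\leq0$, and $u_i=v_i=0$ for
some~$i$. The other equations in~(i) follow. We obtain the two polyhedra
\[
\{u_1=v_1=0,\ u_2=-\infty\},\qquad
\{u_1=v_1=0,\ u_2\leq0,\ v_2\leq0\},
\]
and the two with the indices exchanged. The sequence $\max(0,k-\alpha)$ of
the introduction satisfies (i) for large $\alpha$, but it violates~(ii).

\subsection{The length of the prefix}
The following construction is classical for unary automata,
compare~\cite{SM}. Take disjoint circuits whose lengths
$\ell_1,\dots,\ell_s$ are the first $s$ primes, with weight $0$ on their
arcs. On each circuit, set $c_i=0$ at one node, and $b_i=0$ at every node
except its predecessor. All other entries are $-\infty$. Condition~(ii)
holds, and $T_k=0$ unless $k\equiv-1$ modulo every~$\ell_j$. So $T$ first
differs from $S$ at $k=\ell_1\cdots\ell_s-1$, while the dimension is
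$R=\ell_1+\dots+\ell_s$. Hence the bound in~(i) cannot be replaced by a
polynomial in~$R$.

\section{Complexity Analysis}\label{sec-complexity}

This section is not needed for the theorems. Formula~\eqref{formula} involves
many half-spaces, but each of them has a small binary description. To see
this, we bound the index~$m$.

\begin{lemma}\label{lem-bound}
Let $\delta,W$ be positive integers. Let $T$ have a realization over $\qmax$,
of dimension at most $R$, whose finite entries are multiples of $1/\delta$ of
absolute value at most~$W$. Put $B=(h+p+1)W$. Then $T$ has a tail with
$m=h+(2\delta B+2)p$, in which every $q_k$ is $\zero$ or one of
the~$\lambda_i$.
\end{lemma}

\begin{proof}
We use ordinary notation, and consider the residue class of an index $k$ with
$h\leq k<h+p$. If $T_k=-\infty$, all later terms in this class are $-\infty$
by~\eqref{theta}. Otherwise, let $\rho$ be the largest $\lambda_i$ such that
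$i$ lies on a path of length $k$ and finite weight. The argument that
gave~\eqref{upper} shows that $T_l\leq\rho+T_{l-p}$ for all $l\geq k$ in the
class. This settles the case $\rho=-\infty$, so let $\rho$ be finite.

The finite weights of paths of length $k$ lie in $[-B,B]$. If
$\theta_{k+p},\dots,\theta_{k+tp}$ are all less than $\rho$, then
\eqref{insert} and~\eqref{theta} give
\[
-B+t\rho\;\leq\;T_{k+tp}\;\leq\;B+t(\rho-1/\delta),
\]
so $t\leq2\delta B$. Hence $\theta_r\geq\rho$ for some $r$ in the class with
$k<r<m$. By~\eqref{theta} and the inequality $T_l\leq\rho+T_{l-p}$, we get
$T_{r+tp}=T_r+t\rho$ for all $t\geq0$.
\end{proof}

\begin{corollary}
Let $K$ be $\qmax$, $\zmax$ or $\nmin$. Given an integer $N$ and a
realization of $S$ with entries written in binary, deciding whether $S$ has a
realization of dimension $N$ is in $\Sigma_2^{\mathrm P}$. In particular, it
can be done in polynomial space and simply exponential time.
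\end{corollary}

\begin{proof}
We view $K$ as a subsemiring of $\qmax$, changing signs in the case
of~$\nmin$. Let $R$ be the dimension of the given realization. If $N>R$,
padding with $\zero$ shows that the answer is yes, so let $N\leq R$. Call an
object \emph{short} if its binary size is polynomially bounded in the size of
the input. For the tail of Lemma~\ref{lem-bound}, the numbers $p$, $m$, $q_k$
and $S_k$ ($k<m+p$) are short. Every half-space arising
from~\eqref{formula} compares a product of at most $m+p+1$ unknowns with
$S_k$, $q_k$ or~$\zero$. It is therefore short too.

Suppose that a realization of dimension $N$ exists. Choose a polyhedron
containing it in the expansion of~\eqref{formula}, and fix the coordinates
that equal $\zero$ in this realization. The other coordinates are subject to
a feasible system of short linear inequalities, including sign constraints
for~$\nmin$. We use the following fact~\cite[Th.~10.2 and \S17.1]{Sch}: if a
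system of rational linear inequalities in $n$ unknowns, each of size at most
$\varphi$, has a rational (respectively, integer) solution, then it has one
of size polynomial in $n$ and $\varphi$, whatever the number of inequalities.
So $S$ has a short realization of dimension~$N$.

Now guess a short triple of dimension $N$, and let $T$ be its sequence.
Lemma~\ref{lem-bound} gives an explicit short $m'$ such that $S$ and $T$ have
tails $(m',q)$ and $(m',q')$. Since $q_ku=q'_ku$ implies
$q_k^tu=(q'_k)^tu$ for all $t$, we have $T=S$ as soon as $T_k=S_k$ for all
$k<m'+p$. Each such $k$ is short, and the equality $T_k=S_k$ can be checked
in polynomial time by repeated squaring. We have thus expressed the problem
by an existential and then a universal quantifier over short objects,
followed by a polynomial time test.
\end{proof}

\section{Conclusion}

The realizations of a max-plus linear sequence are described by the explicit
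formula~\eqref{formula}: finitely many initial terms must be correct, and the
circuits met by paths of nonzero weight must respect the ultimate growth
rates of the sequence. Both the existence of these rates and the sufficiency
of the conditions come from Lemma~\ref{lem-delete}. The archimedean property
is used once, for the necessity of the circuit condition. We have not
determined whether the resulting $\Sigma_2^{\mathrm P}$ bound is optimal.

\begin{thebibliography}{99}\small

\bibitem{AJM} S.~Almagor, I.~Jecker, F.~Mazowiecki, {\L}.~Orlikowski,
D.~Purser and H.~Sinclair-Banks. Representing one letter weighted automata
over the tropical semiring. In \emph{CONCUR 2026}. arXiv:2606.26038.

\bibitem{BR} J.~Berstel and C.~Reutenauer. \emph{Rational Series and Their
Languages}. Springer, 1988.

\bibitem{BGP} V.~Blondel, S.~Gaubert and N.~Portier. The set of realizations
of a max-plus linear sequence is semi-polyhedral. \emph{J. Comput. System
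Sci.}, 77(4):820--833, 2011. arXiv:1010.3685.

\bibitem{BK} A.~Bonnier-Rigny and D.~Krob. A complete system of identities
for one-letter rational expressions with multiplicities in the tropical
semiring. \emph{Theoret. Comput. Sci.}, 134:27--50, 1994.

\bibitem{Chr} M.~Chrobak. Finite automata and unary languages.
\emph{Theoret. Comput. Sci.}, 47:149--158, 1986.

\bibitem{CDQV} G.~Cohen, D.~Dubois, J.-P.~Quadrat and M.~Viot. Analyse du
comportement p\'eriodique des syst\`emes de production par la th\'eorie des
dio\"{\i}des. Research report 191, INRIA, 1983.

\bibitem{DeS} B.~De~Schutter. \emph{Max-Algebraic System Theory for Discrete
Event Systems}. PhD thesis, K.U.~Leuven, 1996.

\bibitem{Gau} S.~Gaubert. Rational series over dioids and discrete event
systems. In \emph{11th International Conference on Analysis and Optimization
of Systems}, Lecture Notes in Control and Inform. Sci. 199. Springer, 1994.

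\bibitem{HA} M.~Hartmann and C.~Arguelles. Transience bounds for long walks.
\emph{Math. Oper. Res.}, 24:414--439, 1999.

\bibitem{Kro} D.~Krob. Some consequences of a Fatou property of the tropical
semiring. \emph{J. Pure Appl. Algebra}, 93:231--249, 1994.

\bibitem{LM} S.~Lombardy and J.~Mairesse. Series which are both max-plus and
min-plus rational are unambiguous. \emph{RAIRO Theor. Inform. Appl.},
40:1--14, 2006. arXiv:0709.3257.

\bibitem{MNS} G.~Merlet, T.~Nowak and S.~Sergeev. Weak CSR expansions and
transience bounds in max-plus algebra. \emph{Linear Algebra Appl.},
461:163--199, 2014. arXiv:1310.2475.

\bibitem{Mol} P.~Moller. \emph{Th\'eorie alg\'ebrique des syst\`emes \`a
\'ev\'enements discrets}. PhD thesis, \'Ecole des Mines de Paris, 1988.

\bibitem{Nac} K.~Nachtigall. Powers of matrices over an extremal algebra with
applications to periodic graphs. \emph{Math. Methods Oper. Res.},
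46:87--102, 1997.

\bibitem{Sch} A.~Schrijver. \emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{SM} L.~J.~Stockmeyer and A.~R.~Meyer. Word problems requiring
exponential time. In \emph{Proc. 5th ACM Symposium on Theory of Computing},
pages 1--9, 1973.

\end{thebibliography}
\end{document}
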